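# Uniqueness of the extension of Kerr-Newman-Bertotti-Robinson spacetime across $r=\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kerr-Newman-BR spacetime can be continued analytically through the timelike surface $r=\infty$, and it has been asked whether another extension could end with a conformal boundary instead. We study this question for smooth Einstein-Maxwell extensions, assuming no analyticity, symmetry or boundary condition. For the Schwarzschild-BR spacetime we prove that every such extension has a naked singularity. For the rotating black holes whose parameters obey the sign condition $kB\le0$, which include the original and the uncharged Kerr-BR solutions, we prove that the field equations force the analytic geometry in the whole region $r<0$, $(r^2+a^2)\sin^2\theta>2a^2$. If also $|a|\le m$, every extension therefore has a naked singularity or closed timelike curves throughout the exterior. Finally, in an explicit range of parameters with $kB>0$, we construct a different, continuous extension whose exterior has neither defect. It is supported by a thin shell obeying the dominant energy condition.

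## I. Introduction

The global structure of an exact spacetime is usually found by analytic continuation, as in Carter's study of the Kerr-Newman family [1]. Analyticity, however, is an assumption added to the field equations. When the continuation produces a naked singularity or closed timelike curves (CTCs), one needs to know whether these come from the equations or only from this assumption.

This issue arises for black holes in the Bertotti-Robinson (BR) field, namely the Kerr-BR spacetime [2] and its Kerr-Newman-BR generalization [3]. Light reaches their surface $r=\infty$ at a finite affine parameter. Zhou *et al.* [4, 5] continued the Kerr-BR metric through this surface into a region with negative $r$. Ovcharenko [6] independently did so for the Schwarzschild-BR and Kerr-Newman-BR metrics. Later, Zhou, Fu, Cao and Cai [7] showed that the continued spacetime has two BR infinities, a second black hole, and a naked ring singularity surrounded by CTCs. They also identified its static limit globally with the Alekseev-García solution [8], whose antipodal singularity was already known.

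All these works describe one particular extension. The uniqueness statement available for it is local and assumes analyticity [4, 5]. Since $r=\infty$ is timelike, the Cauchy problem gives no further information. Accordingly, [6] left open the possibility of another extension that ends with a conformal boundary. We thus have two questions: (i) how much of the region beyond $r=\infty$ is fixed by the Einstein-Maxwell equations alone, and (ii) can its pathologies be avoided?

Our tools are known. Unique continuation across pseudoconvex surfaces, and the method of sweeping a region by such surfaces, go back to Hörmander [9]. Versions for the vacuum Einstein equations are due to Alexakis [10] and to Ionescu and Klainerman [11]. We use Giorgi's electrovacuum version of the latter [12], together with the analyticity of stationary solutions [13, 14]. The new ingredient is an explicit family of surfaces with the required convexity. These surfaces avoid the conformal boundary, and they reach the singularity in the static case and the CTCs in the rotating case, with no smallness assumption on the magnetic field.

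In Section II we develop the method for the Schwarzschild-BR spacetime (Theorem 1). In Section III we prove the main result for the Kerr-Newman-BR spacetime (Theorem 2), and then consider the remaining parameters (Theorems 3 and 4). Section IV summarizes the results and their limits. The geodesic equations are derived in Appendix A.

## II. Extensions of the Schwarzschild-BR spacetime

Throughout the paper $m>0$, $B\neq0$, and

$$y=1/r,\qquad x=\cos\theta,\qquad j=\sin\theta .$$

The Schwarzschild-BR metric in the form used in [3, 6] is

$$g=\frac1{\Omega_y^2}\Big[-Q_y\,dt^2+\frac{dy^2}{Q_y}+\frac{d\theta^2}{P}+Pj^2d\varphi^2\Big],\tag{2.1}$$

where, with $\nu=m^2B^2$ and $\kappa=1+\nu$,

$$\begin{aligned}P&=1+\nu x^2,& I_y&=(y-mB^2)^2+B^2,\\ Q_y&=I_y(\kappa-2my),&\Omega_y^2&=I_y-B^2(\kappa-2my)x^2 .\end{aligned}\tag{2.2}$$

We work off the axis, $0<\theta<\pi$, where $\Omega_y^2=I_yj^2+y^2x^2>0$. Fix any $r_1$ not smaller than the horizon radius, and define

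$$\mathcal E=\{0<y<1/r_1\},\qquad \mathcal D=\{y\le0\},\qquad \mathcal V=\mathcal E\cup\mathcal D .\tag{2.3}$$

Thus $\mathcal E$ is the known exterior, or just its outer layer, and $\mathcal D$ is the region added in [6]. The metric and the Maxwell field $F$ are analytic on $\mathcal V$. The outgoing and ingoing principal null geodesics, which we call *rays*, have the affinely parametrized tangents

$$\ell_\pm=\Omega_y^2\big(Q_y^{-1}\partial_t\mp\partial_y\big).\tag{2.4}$$

By a *smooth extension* we mean a time-oriented $C^\infty$ solution $(M',g',F')$ of the source-free Einstein-Maxwell equations that contains $(\mathcal E,g,F)$ as an open subset. We say that it has a *naked singularity* if it contains a future-incomplete null geodesic whose final segment lies in the chronological past of a point of $\mathcal E$.

The outgoing rays give a canonical way of comparing $M'$ with $\mathcal V$. Each point of $\mathcal V$ lies on one outgoing ray $\gamma(\lambda)$ coming from $\mathcal E$. Let $\gamma'(\lambda)$ be the maximal geodesic of $M'$ with the same initial segment, and put

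$$\Phi(\gamma(\lambda))=\gamma'(\lambda)\tag{2.5}$$

whenever the right side exists. By the smooth dependence of geodesics on initial data, $\Phi$ is a smooth map on an open subset of $\mathcal V$. It is the identity on $\mathcal E$. We call $M'$ *truncated* if $\Phi$ is not defined on all of $\mathcal V$, that is, if some ray stops earlier in $M'$ than in $\mathcal V$.

**Theorem 1.** *Every smooth extension of the Schwarzschild-BR exterior has a naked singularity. If the extension is not truncated, then $\Phi^*g'=g$ and $\Phi^*F'=F$ on all of $\mathcal V$.*

For the proof, we call a function $\sigma$ with $d\sigma\neq0$ *null convex* at a point if every nonzero null vector $X$ there satisfies

$$X\sigma=0\quad\Longrightarrow\quad X^\mu X^\nu\nabla_\mu\nabla_\nu\sigma<0 .\tag{2.6}$$

In other words, light tangent to a level surface bends toward smaller $\sigma$. We use two published results on smooth four-dimensional Einstein-Maxwell solutions.

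- **Extension of symmetries** (Giorgi [12]). Let $\sigma$ be null convex at $z$. A Killing field that is defined on $\{\sigma<\sigma(z)\}$ near $z$ and preserves the Maxwell field extends, with both properties, to a neighborhood of $z$.
- **Analyticity** (Tod [14], following Müller zum Hagen [13]). Near a point where such a Killing field is timelike, the metric and the Maxwell field are analytic in suitable coordinates.

We call a point of $\mathcal V$ *good* if it has a neighborhood on which $\Phi$ is defined, $\Phi^*g'=g$ and $\Phi^*F'=F$. The good points form an open set containing $\mathcal E$.

**Lemma 1.** *Suppose that $\Phi$ is defined at $z$, that $\sigma$ is null convex at $z$ with $\ell_+\sigma>0$, and that all points near $z$ with $\sigma<\sigma(z)$ are good. Then $z$ is good.*

*Proof.* Put $\mathcal O=\{\sigma<\sigma(z)\}$, $\tilde g=\Phi^*g'$ and $\tilde F=\Phi^*F'$. These tensors equal $g$ and $F$ on $\mathcal O$ near $z$, so they agree with them to infinite order at $z$. In particular, $\Phi$ is a local diffeomorphism at $z$, the pair $(\tilde g,\tilde F)$ is a smooth solution near $z$, and $\sigma$ is null convex at $z$ for $\tilde g$.

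Choose a constant combination $\xi$ of $\partial_t$ and $\partial_\varphi$ that is timelike at $z$. By the first result, $\xi|_{\mathcal O}$ extends to a symmetry of $(\tilde g,\tilde F)$, which is timelike near $z$ by continuity. By the second, $(\tilde g,\tilde F)$ is analytic in its normal coordinates at $z$. The same is true of $(g,F)$. Taylor series in normal coordinates depend only on the derivatives of the fields at $z$. Hence the map

$$\Psi=\widetilde{\exp}_z\circ\exp_z^{-1}$$

satisfies $\Psi^*\tilde g=g$ and $\Psi^*\tilde F=F$ near $z$.

It remains to show that $\Psi$ is the identity. Take a small coordinate cube centered at $z$, with $\sigma$ as one coordinate and the other three constant along $\ell_+$. Geodesics that leave $z$ transversally into $\mathcal O$ are initially the same for both metrics. So $\Psi$ is the identity on an open subset of the half-cube in $\mathcal O$. On this connected half-cube, both $\Psi$ and the identity are local isometries from $g$ to $\tilde g$, so they agree on all of it.

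Finally, an outgoing ray $\gamma$ is a geodesic of $g$, and by (2.5) it is a geodesic of $\tilde g$ with the same parameter. Thus $\gamma$ and $\Psi\circ\gamma$ are geodesics of $\tilde g$ that coincide in $\mathcal O$, and hence in the whole cube. ∎

To make this step global, we need a family of null convex surfaces. The surfaces $y=\mathrm{const}$ are not suitable, because $y=0$ meets the conformal boundary at the poles, where we know nothing about $M'$. We use instead

$$\sigma=\frac{\delta-h(y)}{j},\qquad \mathcal C=\{y\le0,\ \sigma\le\alpha_1\},\tag{2.7}$$

with constants $\delta,\alpha_1>0$. In this section $h(y)=y$. On $\mathcal C$ we have $j\ge\delta/\alpha_1$ and $|h|\le\alpha_1j$. Thus $\mathcal C$ stays away from the axis and is compact up to translations in $t$.

**Lemma 2.** *Suppose that $\sigma$ is null convex on $\mathcal C$. Then either all points of $\mathcal C$ are good, or $M'$ is truncated and has a naked singularity.*

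*Proof.* Since $h'>0$, we have $\ell_+\sigma>0>\ell_-\sigma$. Put $\sigma_\varepsilon=\sigma+\varepsilon\sqrt{1+t^2}$. The first and second derivatives of the added term are $O(\varepsilon)$ uniformly in $t$, and (2.6) is an open condition. So for small $\varepsilon>0$ the function $\sigma_\varepsilon$ is null convex on $\mathcal C$ and obeys the same two inequalities there.

The sets $\mathcal C_\varepsilon=\{y\le0,\ \sigma_\varepsilon\le\alpha_1\}$ are compact and exhaust $\mathcal C$ as $\varepsilon\to0$. Suppose that $\mathcal C_\varepsilon$ contains points that are not good, and choose one, $z$, with the least value of $\sigma_\varepsilon$. Nearby points with smaller $\sigma_\varepsilon$ lie in $\mathcal E$ or in $\mathcal C_\varepsilon$, so they are good. By Lemma 1, $\Phi$ cannot be defined at $z$.

On the outgoing ray through $z$, all earlier points are good, because $\sigma_\varepsilon$ increases along the part with $y\le0$. The image of this ray in $M'$ is therefore a future-incomplete null geodesic.

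To see that it is visible, start from any of these earlier points close to $z$ and follow $\ell_-$ up to a fixed level of $y$ in $\mathcal E$. While $y\le0$, the function $\sigma_\varepsilon$ decreases, so this path consists of good points. Its image is a future-directed null curve in $M'$. As the starting point tends to $z$, the endpoint converges to some $o'\in\mathcal E$. Any $o\in\mathcal E$ in the chronological future of $o'$ thus has a final segment of the incomplete geodesic in its past. ∎

Now let us verify the convexity. At a point where $\sigma=\alpha$, put

$$f=h+\alpha j-\delta=-j(\sigma-\alpha).\tag{2.8}$$

Condition (2.6) says that $\dot f=0$ implies $\ddot f>0$ along null geodesics through this point, in any parametrization.

Let $E$, $L$ and $K\ge0$ be the energy, angular momentum and Carter constant. In the Mino parameter, Appendix A gives

$$\begin{aligned}\ddot y&=K\big[2mB^2\kappa-(1+5\nu)y+3my^2\big],\\ \ddot j&=L^2/j^3-K(1+2\nu)j+2K\nu j^3\ \ge\ -K(1+5\nu)j .\end{aligned}\tag{2.9}$$

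On $f=0$ it follows that

$$\ddot f\ \ge\ K\big[2mB^2\kappa-(1+5\nu)\delta\big].\tag{2.10}$$

If $K=0$, then $L=\dot\theta=0$, and $\dot f=0$ forces $\dot y=E=0$, so the tangent vector vanishes. Hence $K>0$. Therefore $\sigma$ is null convex on $\mathcal C$ for every $\alpha_1$, provided that $\delta<2mB^2\kappa/(1+5\nu)$.

*Proof of Theorem 1.* The sets $\mathcal C$ exhaust $\mathcal D$ as $\delta\to0$ and $\alpha_1\to\infty$. By Lemma 2, either $M'$ is truncated and has a naked singularity, or all of $\mathcal V$ is good.

In the second case, consider an outgoing equatorial ray. It reaches $r=0_-$ after a finite affine length $\int dy/\Omega_y^2$ and a finite time $\int dy/Q_y$. Along it the curvature invariant $|\Psi_2|\sim m/|r|^3$ diverges [6], so its image cannot be continued in $M'$. The ingoing rays emitted from it return to $\mathcal E$ in bounded time, and visibility follows as in Lemma 2. ∎

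## III. Extensions of generic Kerr-Newman-BR spacetime

Now let $a\ne0$. We take the metric and its constants from Eqs. (2.1)-(2.5) of [3]:

$$g=\frac1{\Omega^2}\Big[-\frac Q{\rho^2}(dt-aj^2d\varphi)^2+\rho^2\Big(\frac{dr^2}Q+\frac{d\theta^2}P\Big)+\frac{Pj^2}{\rho^2}(a\,dt-S\,d\varphi)^2\Big],\tag{3.1}$$

where

$$\begin{gathered}S=r^2+a^2,\qquad \rho^2=r^2+a^2x^2,\qquad P=1+\nu x^2,\\ Q=I\Delta,\qquad\Omega^2=I-B^2\Delta x^2,\\ I=(1+kBr)^2+B^2r^2,\qquad\Delta=Ar^2-2mr+\kappa a^2,\end{gathered}\tag{3.2}$$

and

$$\begin{gathered}k=\frac{es-amB}{a(1+e^2B^2)},\qquad s^2=1+(e^2-a^2)B^2-(m^2+e^2)a^2B^4,\\ \kappa=1+k^2,\qquad A=\kappa-e^2/a^2,\qquad \nu=B^2(m^2-\kappa a^2A),\end{gathered}\tag{3.3}$$

with $s\ge0$. Throughout this section we assume $\nu\ge0$ and $A>0$. This means that there is an outer horizon $r_+$, possibly extremal, and that $r=\infty$ is a timelike surface outside it.

It is convenient to introduce

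$$p=-kB,\qquad b=\sqrt\kappa\,|B|,\qquad q=mB^2-p,\qquad c=2(pA+mb^2).\tag{3.4}$$

The constant $k$ is a root of the quadratic equation

$$(k+mB)^2=(\kappa-A)\beta^2,\qquad \beta^2\equiv1-a^2b^2 .\tag{3.5}$$

For $e\neq0$ this shows that $\beta^2\ge0$. For $e=0$ we have $k=-mB$, and $\nu\ge0$ means $\kappa|a|\le m$, so $a^2b^2\le m^2B^2/\kappa<1$. In both cases we take $\beta\ge0$, and (3.5) gives

$$|q|\le b\beta .\tag{3.6}$$

Equation (3.5) can also be written as $A+\kappa a^2b^2=1+2pm-\nu$. Expanding (3.2), we then find

$$Q=b^2Ar^4-cr^3+(1-\nu+6pm)r^2-2(m+p\kappa a^2)r+\kappa a^2,\tag{3.7}$$

$$\Omega^2=Ij^2+\big[\beta^2+2qr+(\kappa-A)B^2r^2\big]x^2 .\tag{3.8}$$

By (3.5), the bracket in (3.8) is a perfect square.

With $Q_y=y^4Q$, $\Omega_y^2=y^2\Omega^2$ and $\rho_y^2=1+a^2x^2y^2$, the metric becomes

$$g=\frac1{\Omega_y^2}\Big[-\frac{Q_y}{\rho_y^2}(dt-aj^2d\varphi)^2+\rho_y^2\Big(\frac{dy^2}{Q_y}+\frac{d\theta^2}P\Big)+\frac{Pj^2}{\rho_y^2}\big(ay^2dt-(1+a^2y^2)d\varphi\big)^2\Big].\tag{3.9}$$

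It is analytic off the axis for all $y<1/r_+$, since $Q_y>0$ and $\Omega_y^2>0$ there. So is $F$, as one sees by substituting $1/\Omega=y/\Omega_y$ in the potential (2.6) of [3]. The rays now have the tangents

$$\ell_\pm=\Omega_y^2\Big[\frac{(1+a^2y^2)\partial_t+ay^2\partial_\varphi}{Q_y}\mp\partial_y\Big].\tag{3.10}$$

We keep the definitions of Section II, except that now

$$h=\frac y{\sqrt{1+a^2y^2}},\qquad \mathcal D=\{y\le0,\ 2a^2h^2<j^2\}.\tag{3.11}$$

In terms of the cylindrical radius $R=\sqrt S\,j=j/|h|$, the region $\mathcal D$ consists of the surface $r=\infty$ and the points with $r<0$ and $R>\sqrt2\,|a|$.

**Theorem 2.** *Let $kB\le0$. For every smooth extension of the Kerr-Newman-BR exterior, one of the following holds.*

1. *The extension is truncated and has a naked singularity.*
2. *$\Phi^*g'=g$ and $\Phi^*F'=F$ on all of $\mathcal V=\mathcal E\cup\mathcal D$.*

*In the second case, if $|a|\le m$, a CTC of $M'$ passes through every point of $\mathcal E$.*

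The condition $kB\le0$ holds whenever $eaB\le0$, in particular for the parameters of all the rotating examples in [6]. It also holds for the original Kerr-BR spacetime [2], which has $k=0$. For the uncharged Kerr-BR black hole ($e=0$), both $kB\le0$ and $|a|\le m$ are automatic, including in the extremal case.

Lemmas 1 and 2 remain valid with the same proofs. Indeed, the fields are analytic and invariant under $\partial_t$ and $\partial_\varphi$. The rays keep $\theta$ fixed and are monotonic in $y$. At a point with $y=y_0$, the Killing field $(1+a^2y_0^2)\partial_t+ay_0^2\partial_\varphi$ is timelike. For $2a^2\alpha_1^2<1$, the set $\mathcal C$ in (2.7) lies in $\mathcal D$ and is compact up to translations in $t$. What has to be proved anew is the convexity. We first do this for $\delta=0$, when the surfaces are the cylinders $R=\mathrm{const}$.

**Lemma 3.** *Let $kB\le0$, $r<0$ and $R>\sqrt2\,|a|$. Along any null geodesic, $\dot R=0$ implies $\ddot R>0$.*

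*Proof.* Put $w=-r$ and $Z=wx$. In Appendix A we show that null geodesics project to orbits of a Newtonian particle in the flat $(R,Z)$ plane. Where $\dot R=0$, they obey

$$\ddot R=\rho^4\Big(\frac{L^2}{R^3}-\frac K2\,\partial_RU\Big),\qquad U=\frac{Q/S-P}{\rho^2},\tag{3.12}$$

with the derivative taken at fixed $Z$. The geodesics with $K=0$ are the rays, for which $\dot R\ne0$. It is therefore enough to prove that $\partial_RU<0$.

Using (3.7) and $\nu=m^2B^2-a^2b^2A$, we write

$$Q=S(1+b^2Aw^2)+Y,\qquad U=b^2A+\frac{Y/S-m^2B^2x^2}{\rho^2},\tag{3.13}$$

where

$$\begin{aligned}Y&=cw^3+(6pm-m^2B^2)w^2+2(m+p\kappa a^2)w+k^2a^2\\&=c\,wS+\tilde c\,w+(5pm-mq)w^2+k^2a^2,\end{aligned}\tag{3.14}$$

and $\tilde c=2m\beta^2+2pe^2$. Since $\partial_R=R\rho^{-2}(w\partial_w-x\partial_x)$, we need the quantity

$$-\rho^4(w\partial_w-x\partial_x)U=2(w^2-a^2x^2)\frac YS-\rho^2w\Big(\frac YS\Big)'-4m^2B^2w^2x^2,$$

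where a prime denotes $d/dw$. It is linear in $x^2$. Evaluating it at $x=0$ and $x=1$ gives

$$\partial_RU=-\frac{R}{S^2\rho^6}\big(w^2j^2N_0+Sx^2N_1\big),\tag{3.15}$$

$$\begin{aligned}N_0&=(4w^2+2a^2)Y-wSY',\\N_1&=(4w^2-2a^2)Y-wSY'-4m^2B^2w^2S .\end{aligned}\tag{3.16}$$

The polynomial $N_1$ can be negative in our region, so we introduce $N_*=a^2N_0+(w^2-a^2)N_1$. The condition $Sj^2>2a^2$ implies $w^2>a^2$, $Sx^2<w^2-a^2$ and $w^2j^2>a^2$. Hence the square bracket in

$$w^2j^2N_0+Sx^2N_1=\Big[w^2j^2-\frac{a^2Sx^2}{w^2-a^2}\Big]N_0+\frac{Sx^2}{w^2-a^2}N_*\tag{3.17}$$

is positive. It remains to show that $N_0>0$ and $N_*\ge0$.

Insert (3.14) and $m^2B^2=pm+mq$ into (3.16). Each of the three polynomials is then the sum of the entries in its column below, multiplied by the factors in the first column.

| Factor | $N_0$ | $N_1$ | $N_*$ |
|---|---|---|---|
| $cw$ | $S^2$ | $S(w^2-3a^2)$ | $T_1\equiv S(w^4-3a^2w^2+4a^4)$ |
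| $\tilde cw$ | $3w^2+a^2$ | $3(w^2-a^2)$ | $T_2\equiv3w^4-3a^2w^2+4a^4$ |
| $-2mqw^4$ | $1$ | $3$ | $3w^2-2a^2$ |
| $2pmw^2$ | $5w^2$ | $3w^2-12a^2$ | $3w^4-10a^2w^2+12a^4$ |
| $2k^2a^2$ | $2w^2+a^2$ | $2w^2-a^2$ | $2w^4-a^2w^2+2a^4$ |

The four quadratics in $w^2$ in the last column have negative discriminants, so they are positive. Since $p\ge0$, the last two rows contribute non-negatively to $N_0$ and $N_*$. For the same reason $c\ge2mb^2$ and $\tilde c\ge2m\beta^2$. Together with (3.6), this gives

$$\begin{aligned}N_0&\ge2mw\big[b^2S^2-b\beta w^3+\beta^2(3w^2+a^2)\big],\\N_*&\ge2mw\big[b^2T_1-b\beta w^3(3w^2-2a^2)+\beta^2T_2\big].\end{aligned}\tag{3.18}$$

Both brackets are quadratic forms in $(b,\beta)$, with $b>0$. The first is positive definite, because $4S^2(3w^2+a^2)>w^6$. The second is positive semidefinite, because

$$4T_1T_2-w^6(3w^2-2a^2)^2=(3w^6+4a^6)(w^2-4a^2)^2 .\tag{3.19}$$

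This completes the proof. ∎

The cylinders run into the poles of $r=\infty$. We now check that convexity survives when a small $\delta>0$ moves them off the poles.

**Lemma 4.** *Let $kB\le0$ and $2a^2\alpha_1^2<1$. For all sufficiently small $\delta>0$, the function $\sigma$ in (2.7) is null convex on $\mathcal C$.*

*Proof.* Consider a point with $y\le0$ and $f=h+\alpha j-\delta=0$, where $0\le\alpha\le\alpha_1$ and $\delta\ge0$. Take a null geodesic through it with $\dot f=0$. All estimates below are uniform in these data.

Since $|h|\le\alpha_1j$, we have $y=O(j)$. By (A2), both $\dot\theta^2$ and $J^2$ are $O(K)$. Then $\dot f=0$ gives $\dot y^2=O(K)$, and (A3) gives $W_y^2=O(K)$. From $\rho_y^2E=W_y+ay^2J$ and $L=J+aEj^2$ we obtain $E^2+L^2=O(K)$. In particular $K>0$, since otherwise the tangent vector would vanish.

Now $Q_y'(0)=-c$, $\partial_yW_y=2ay(aE-L)$ and $h=y+O(y^3)$. Thus (A3) and (A4) yield

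$$\ddot h=\tfrac12cK+O(|y|K),\qquad \ddot j=L^2/j^3+O(jK).\tag{3.20}$$

As $c>0$, there is an $\eta>0$, independent of $\delta$, such that $\ddot f>0$ whenever $j\le\eta$.

For $j\ge\eta$, first take $\delta=0$. If $\alpha=0$, then $y=0$ and $\ddot f=cK/2>0$. If $\alpha>0$, then $f=|h|(\alpha R-1)$, and $\ddot f>0$ by Lemma 3. Up to translations in $t$, the allowed values of $\alpha$, points and null directions form a compact set. The strict inequality therefore persists for small $\delta>0$. ∎

*Proof of Theorem 2.* The sets $\mathcal C$ of Lemma 4 exhaust $\mathcal D$, so Lemma 2 gives the two alternatives.

It remains to find the CTCs in $\mathcal V$, since in the second case $\Phi$ maps them to CTCs of $M'$. On the equator

$$g_{\varphi\varphi}=\frac{S^2-a^2Q}{r^2\Omega^2}.\tag{3.21}$$

We claim that $Q(-|a|)>4a^2$ when $|a|\le m$. If $m\ge2|a|$, this follows from $I(-|a|)>1$ and $\Delta(-|a|)>2m|a|$. If $|a|\le m\le2|a|$, then (3.13) and (3.14) give

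$$Q(-|a|)>2a^2+2m|a|+ma^2\big(2b^2|a|-mB^2\big)\ge4a^2 .\tag{3.22}$$

Thus $g_{\varphi\varphi}<0$ on the equator at $r=-|a|$, and also at slightly smaller $r$, which lies in $\mathcal D$. The $\varphi$-circles there are CTCs.

Carter's argument [1] now spreads the violation over $\mathcal V$. Let $z_0$ lie on such a circle. Following slightly tilted Killing orbits to the future, one can reach any time translate and any rotation of $z_0$. Hence the chronological future $I^+(z_0)$ in $\mathcal V$ is invariant under both symmetries.

Suppose that $z$ is in the closure of $I^+(z_0)$. Moving $z$ slightly along a Killing field that is future timelike at $z$ gives a point of $I^+(z_0)$. By invariance, $z$ itself is in $I^+(z_0)$. So this open set is also closed, and it equals the connected set $\mathcal V$. The same holds for $I^-(z_0)$, and every point of $\mathcal V$ lies on a CTC. ∎

Let us turn to $kB>0$. As long as $c>0$, a local result survives: at $y=0$ we have $\ddot y=cK/2$, so Lemma 1 applies with $\sigma=-y$. Every smooth extension then agrees with the analytic one near each point of $r=\infty$ at which $\Phi$ is defined. If the symmetries are assumed to extend, no sign condition is needed.

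**Theorem 3.** *For either sign of $kB$, suppose that $\partial_t$ and $\partial_\varphi$ extend to Killing fields of a smooth extension $M'$ that preserve $F'$. Then $M'$ has a naked singularity.*

*Proof.* In Lemma 1, convexity served only to extend $\xi$. Now $\xi$ is the restriction of a Killing field $\xi'$ of $M'$. On the component of the good set that contains $\mathcal E$, the Killing fields $\Phi^*\xi'$ and $\xi$ agree, because they agree on $\mathcal E$. All good points used in Lemma 2 are joined to $\mathcal E$ by rays of good points. So $\Phi^*\xi'$ is the required extension, and Lemma 2 holds without convexity.

We may therefore take any $\alpha_1<1/|a|$ and enlarge $\mathcal D$ to $R>|a|$. This region contains the outgoing equatorial rays up to $r=0_-$. They arrive there after finite changes of $\lambda$, $t$ and $\varphi$, since $I>0$ and $Q>0$ for $r\le0$. Inserting (3.7) in Eq. (4.2) of [3] gives, on the equator,

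$$\Psi_2=I\Big[\frac{k^2a^2}{r^4}-\frac{m+p\kappa a^2}{r^3}+\frac{pm}{r^2}\Big].\tag{3.23}$$

This diverges at $r=0$ both for $k\neq0$ and for $k=0$. We conclude as in Theorem 1. ∎

Finally, we consider $c\le0$, where the convexity of $r=\infty$ fails. This happens, for example, for fixed $m^2>a^2+e^2$ and a sufficiently weak field with $eaB>0$. In exactly this range, reflection in $r=\infty$ gives a continuous extension with a source obeying the dominant energy condition.

**Theorem 4.** *Glue two copies of the exterior $r>r_+$, axis included, along $r=\infty$, by replacing $y$ with $|y|$ in the coefficients of (3.9). The resulting thin shell is a perfect fluid, and it obeys the dominant energy condition if and only if $c\le0$. In that case the region between the two horizons contains no CTCs and is smooth away from the shell.*

*Proof.* Up to terms $O(y^2)$, the metric induced on $y=\mathrm{const}$ is

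$$\Omega_y^{-2}\big[-Q_y(dt-aj^2d\varphi)^2+d\theta^2/P+Pj^2d\varphi^2\big].$$

The unit normal at $y=0_+$ is $n=\Omega_y\sqrt{Q_y}\,\partial_y$. The extrinsic curvature is thus diagonal. Its timelike eigenvalue is $n\big(\ln(\sqrt{Q_y}/\Omega_y)\big)$, and both spacelike eigenvalues are $-n(\ln\Omega_y)$. Israel's junction conditions [15] give a perfect fluid with surface density $\Sigma$ and pressure $\Pi$, where

$$\begin{aligned}\Sigma&=\Gamma\,\partial_y\ln\Omega_y^2=2\Gamma\,\frac{kB+mB^2x^2}{b^2-AB^2x^2},\\ \Sigma+\Pi&=\frac\Gamma2\,\partial_y\ln Q_y=-\frac{\Gamma c}{2b^2A}=\Gamma\Big(\frac{kB}{b^2}-\frac mA\Big),\end{aligned}\tag{3.24}$$

and $\Gamma=\Omega_y\sqrt{Q_y}/4\pi$ at $y=0$. The reflected Maxwell field has a continuous tangential part. The jump of its normal part is an electric current carried by the shell.

If $c>0$, then $\Sigma+\Pi<0$ and the energy condition fails. If $c\le0$, then $kB>0$, and (3.24) gives $0\le\Sigma+\Pi<\Sigma/2$. Hence $|\Pi|\le\Sigma$.

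For $c\le0$ we also have $q>0$ and $e\ne0$. By (3.8), $\Omega_y^2>0$ for all $y\ge0$, including on the axis, so each half is smooth up to the shell.

To exclude CTCs, note that $A=1+2pm-\nu-\kappa a^2b^2<1$. From $|a|b\le1$ and $kB\le b$ we get $a^2I\le(r+|a|)^2$. From $\nu\ge0$ we get $m\ge\sqrt{\kappa A}\,|a|$, so for $r>r_+\ge m/A$,

$$\Delta\le\big(\sqrt A\,r-\sqrt\kappa\,|a|\big)^2\le(r-|a|)^2 .$$

Thus $a^2Q/S^2<1$ for $r>r_+$. Its limit at $r=\infty$ is $a^2b^2A<1$. Since $P\ge1$, the quantity

$$g^{tt}=\frac{\Omega^2}{\rho^2}\Big(\frac{a^2j^2}P-\frac{S^2}Q\Big)$$

is negative everywhere between the horizons, so $t$ is a time function there. ∎

## IV. Conclusions

We have shown that, for $kB\le0$, the continuation through $r=\infty$ found in [4-6] is forced by the Einstein-Maxwell equations on an explicit large region. This region extends to the curvature singularity in the static case, and it contains CTCs when $0<|a|\le m$. For these black holes, the alternative considered in [6] therefore does not exist as a smooth electrovacuum spacetime free of naked singularities and CTCs. The conclusion covers every uncharged Kerr-BR black hole, at any spin and field strength. Only an arbitrarily thin layer $r_1<r<\infty$ enters the proof, so changing the interior of the black hole, or replacing it with another source of the same outer field, does not help.

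For $c\le0$ we found a different continuous extension. Its exterior is a closed universe with two black holes separated by a current-carrying shell under tension. It has no conformal boundary.

Two questions remain open. For $a\ne0$ we reach the ring singularity itself only when the symmetries are assumed to extend. For $kB>0$, without that assumption, we have proved only local uniqueness when $c>0$, and we make no claim about the uniqueness of smooth extensions when $c\le0$.

## Appendix A: Motion of massless particles

Null geodesics of (3.1) separate as in [1], since $\Omega$ affects only their parametrization. The formulas below include the case $a=0$. Let the momentum $\pi_\mu$ have $\pi_t=-E$ and $\pi_\varphi=L$, and put $W=SE-aL$ and $J=L-aEj^2$. Then

$$\frac{\rho^2}{\Omega^2}\,g^{\mu\nu}\pi_\mu\pi_\nu=\Big[Q\pi_r^2-\frac{W^2}Q\Big]+\Big[P\pi_\theta^2+\frac{J^2}{Pj^2}\Big].\tag{A1}$$

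On a null geodesic the two brackets are constants, $-K$ and $K\ge0$. Let a dot denote the derivative with respect to the Mino parameter $\tau$, defined by $d\lambda=\rho^2\Omega^{-2}d\tau$. This parameter is regular at $y=0$ off the axis. We obtain

$$\dot r^2=W^2-KQ,\qquad\dot\theta^2=KP-J^2/j^2 .\tag{A2}$$

In the variables $y$ and $j$ these equations read

$$\dot y^2=W_y^2-KQ_y,\qquad W_y=(1+a^2y^2)E-ay^2L,\tag{A3}$$

$$\dot j^2=(1-j^2)\Big[K(1+\nu-\nu j^2)-\frac{L^2}{j^2}+2aEL-a^2E^2j^2\Big].\tag{A4}$$

By Hamilton's equations, the second derivative of each of $r,\theta,y,j$ is one half of the derivative of the corresponding right side with respect to that variable. This holds also at turning points, and it gives (2.9) and (3.20). For $K=0$ we have $J=\dot\theta=0$ and $\dot r=\pm\rho^2E$, which are the rays (3.10).

To derive (3.12), we use the classical separation of Newtonian motion in oblate spheroidal coordinates. For $w=-r>0$, $R=\sqrt S\,j$ and $Z=wx$, the flat metric is

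$$dR^2+dZ^2=\rho^2\big(dw^2/S+d\theta^2\big).\tag{A5}$$

The gradient of $R$ in this metric is $\partial_R=R\rho^{-2}(w\partial_w-x\partial_x)$. For fixed $K$ and $L$, consider the Newtonian Hamiltonian, with momenta $\hat\pi_w$ and $\hat\pi_\theta$,

$$H=\frac{S\hat\pi_w^2+\hat\pi_\theta^2}{2\rho^2}+\frac{L^2}{2R^2}+\frac K2U .\tag{A6}$$

The identity $W^2/S-J^2/j^2=\rho^2(E^2-L^2/R^2)$ gives

$$\rho^2\Big(H-\frac{E^2}2\Big)=\frac12\Big[S\hat\pi_w^2-\frac{W^2-KQ}S\Big]+\frac12\Big[\hat\pi_\theta^2-KP+\frac{J^2}{j^2}\Big].\tag{A7}$$

Each bracket is conserved by the flow generated by (A7). When both vanish, this flow reproduces (A2) and the associated second-order equations. On the level $H=E^2/2$ it is also the flow of $H$ in the time $d\hat\tau=\rho^2d\tau$. Hence every null geodesic in $r<0$ obeys Newton's equation

$$\frac{d^2R}{d\hat\tau^2}=\frac{L^2}{R^3}-\frac K2\,\partial_RU,\tag{A8}$$

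which is (3.12) at points where $\dot R=0$.

## References

[1] B. Carter, Global structure of the Kerr family of gravitational fields, Phys. Rev. **174**, 1559 (1968).

[2] J. Podolský and H. Ovcharenko, Kerr black hole in a uniform Bertotti-Robinson magnetic field: An exact solution, Phys. Rev. Lett. **135**, 181401 (2025).

[3] H. Ovcharenko and J. Podolský, Kerr-Newman and genuine Kerr black holes in the Bertotti-Robinson magnetic field, arXiv:2608.21672.

[4] Y.-S. Zhou, L.-B. Wu, M.-F. Ji, W.-T. Fu, L.-M. Cao and R.-G. Cai, Notes on Kerr-Bertotti-Robinson spacetime, arXiv:2608.19136.

[5] Y.-S. Zhou, L.-B. Wu, M.-F. Ji, W.-T. Fu, L.-M. Cao and R.-G. Cai, Global structure and stability of Kerr-Bertotti-Robinson spacetime, arXiv:2609.07602.

[6] H. Ovcharenko, Investigation of global structure of Kerr-Newman-Bertotti-Robinson spacetime, Phys. Rev. D **114**, 104045 (2026), arXiv:2608.28265.

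[7] Y.-S. Zhou, W.-T. Fu, L.-M. Cao and R.-G. Cai, On the extended Kerr-Newman-Bertotti-Robinson spacetime: Two black holes and a naked singularity in Bertotti-Robinson universe, arXiv:2609.20626.

[8] G. A. Alekseev and A. A. García, Schwarzschild black hole immersed in a homogeneous electromagnetic field, Phys. Rev. D **53**, 1853 (1996).

[9] L. Hörmander, *The Analysis of Linear Partial Differential Operators IV* (Springer, 1985), Chap. 28.

[10] S. Alexakis, Unique continuation for the vacuum Einstein equations, arXiv:0902.1131.

[11] A. D. Ionescu and S. Klainerman, On the local extension of Killing vector-fields in Ricci flat manifolds, J. Amer. Math. Soc. **26**, 563 (2013), arXiv:1108.3575.

[12] E. Giorgi, On the local extension of Killing vector fields in electrovacuum spacetimes, Ann. Henri Poincaré **20**, 2271 (2019), arXiv:1703.07400.

[13] H. Müller zum Hagen, On the analyticity of stationary vacuum solutions of Einstein's equation, Proc. Camb. Phil. Soc. **68**, 199 (1970).

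[14] P. Tod, Analyticity of strictly static and strictly stationary, inheriting and non-inheriting Einstein-Maxwell solutions, Gen. Relativ. Gravit. **39**, 1031 (2007), arXiv:0704.2508.

[15] W. Israel, Singular hypersurfaces and thin shells in general relativity, Nuovo Cimento B **44**, 1 (1966).
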